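\documentclass[pra,aps,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Capillary instability in a two-component Bose--Einstein condensate
with a finite interface thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stability of a cylindrical condensate immersed in another, immiscible
condensate is analyzed using the full Bogoliubov equations, without assuming a
sharp interface or incompressible flow.
Every ground-state cylinder is proved to be unstable in a single band
$0<k<k_c$ of axial wave numbers, with one varicose mode for each $k$.
At any interface thickness, the most unstable wave number is at most
$k_c/\sqrt2$, and $k_cR_s>1$, where $R_s$ is the radius of the Gibbs surface of
tension.
For a thick cylinder, $k_cR_s=1+O(R_s^{-4})$, and the growth rate is obtained in
closed form with a relative error $O(R_s^{-2})$ uniformly in the band.
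This establishes the Rayleigh formula for the condensate and determines its
first correction.
\end{abstract}

\maketitle

\section{Introduction}

Surface tension amplifies long undulations of a liquid column.
Plateau~\cite{Plateau} located the threshold at a wavelength equal to the
circumference, and Rayleigh~\cite{Rayleigh} calculated the growth rate.
For an inviscid incompressible column with radius $R_0$ and mass density
$\rho_1$ in a fluid with mass density $\rho_2$, the growth rate $\gamma$ at wave
number $k$ is given by~\cite{Chris}
\begin{equation} \label{Ray}
\gamma^2=\frac{\alpha}{R_0^3}\frac{x(1-x^2)}{\rho_1P(x)+\rho_2Q(x)},
\qquad x=kR_0 .
\end{equation}
Here $\alpha$ is the interfacial tension, and $P=I_0/I_1$ and $Q=K_0/K_1$ are
ratios of modified Bessel functions.

Sasaki, Suzuki, and Saito~\cite{SSS} predicted this instability in an immiscible
two-component Bose--Einstein condensate (BEC).
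They obtained Eq.~(\ref{Ray}) by neglecting the interface thickness and the
compressibility, and found numerically that it remains accurate for rather thin
cylinders.
The instability has since been studied in filled vortices~\cite{Ruban} and
observed in self-bound Bose mixtures~\cite{Cavicchioli}.
For the latter system, simulations gave a threshold that departs from Plateau's
value~\cite{Ancilotto23}, and numerical Bogoliubov spectra have been fitted with
Rayleigh's curve, with the radius and the time scale as free
parameters~\cite{Ancilotto25}.
Compressibility has been included for classical jets with a sharp
surface~\cite{Miyamoto}, and corrections to capillary waves on a flat BEC
interface have been obtained in a double-parabola
approximation~\cite{Indekeu}.
To our knowledge, neither an error estimate nor the complete first correction to
Eq.~(\ref{Ray}) is available for the condensate, and its stability at small
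radii is known only from numerical examples.

In the present paper, we solve these problems within the Gross--Pitaevskii (GP)
theory for arbitrary masses and immiscible repulsive interactions.
For every radius at which a ground-state cylinder exists, we prove that the
unstable spectrum has the form $\gamma^2=k^2(k_c^2-k^2)S(k)$ with a positive
nonincreasing function $S$.
We also show that Plateau's condition remains sufficient for instability at any
thickness if the circumference is measured at the surface of tension.
For a thick cylinder, we derive the dispersion relation (\ref{main}), which
contains all corrections of first order in the inverse radius, and we bound the
remainder.
Three different radii enter this relation.

Our analysis builds on several known ideas.
The instability belongs to the class of transverse instabilities of solitary
waves~\cite{ZR}, whose existence can be inferred from a negative direction of the
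energy~\cite{RT}, and we use an energy principle of the type introduced in
Ref.~\cite{BFKK}.
The cross section of the cylinder is the two-dimensional droplet studied by
Bakkali-Hassani {\it et al.}~\cite{Bakkali}, who identified its existence
threshold.
The flat interface was analyzed in Refs.~\cite{Alama,Aftalion}, and the dividing
surfaces are those of Gibbs and Tolman~\cite{Tolman,Fisher}.

The remainder of the paper has four parts.
Section~\ref{s:ideal} establishes the properties of the stationary states.
Section~\ref{s:bogo} derives the unstable spectrum.
Section~\ref{s:corr} expresses the result as a correction to Eq.~(\ref{Ray}).
Section~\ref{s:conc} summarizes the results and their limitations.

\section{Stationary states in an ideal system}
\label{s:ideal}

\subsection{Ground-state cylinder}

We set $\hbar=1$ and $d_j=1/(2m_j)$, where $m_j$ is the atomic mass of component
$j=1,2$.
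Without a trap, the GP equations read $(j\neq j')$
\begin{equation} \label{GP}
i\frac{\partial\psi_j}{\partial t}=\left(-d_j\nabla^2+g_{jj}|\psi_j|^2
+g_{12}|\psi_{j'}|^2\right)\psi_j ,
\end{equation}
where $g_{jj}>0$ and $g_{12}>\sqrt{g_{11}g_{22}}$.
Far from the $z$ axis, component 2 has density $n$, chemical potential
$\mu_2=g_{22}n$, and pressure $p=g_{22}n^2/2$.
In the following, $\nabla$ acts in the plane normal to the axis, and integrals
with no indicated measure extend over this plane.

For real $z$-independent wave functions $\Psi=(\Psi_1,\Psi_2)$ with densities
$n_j=\Psi_j^2$, we define
\begin{gather}
w=\sum_jd_j|\nabla\Psi_j|^2,\qquad T=\int w,\\
W_\mu=\frac{g_{11}}2n_1^2+\frac{g_{22}}2(n_2-n)^2+g_{12}n_1n_2-\mu n_1 .
\end{gather}
The energy per unit length, at fixed $\mu_2$, is $E=T+\int W_0$.
Its infimum at a fixed line density $N=\int n_1$ is denoted by $e(N)$.
By a {\it cylinder} we mean a minimizer that depends only on the distance $r$
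from the axis, with $\Psi_1\geq0$ nonincreasing and $\Psi_2\geq0$ nondecreasing.
We do not assume that it is unique.

We first confirm that cylinders exist above the threshold found in
Ref.~\cite{Bakkali}.
With $G=g_{12}^2/g_{22}-g_{11}>0$, we have
\begin{equation} \label{square}
E-g_{12}nN=T-\frac G2\int n_1^2
+\frac{g_{22}}2\int\left(n-n_2-\frac{g_{12}}{g_{22}}n_1\right)^2 .
\end{equation}
The sharp inequality $\int\Psi_1^4\leq(2N/\nu_{\rm T})\int|\nabla\Psi_1|^2$,
where $\nu_{\rm T}\simeq11.70$, is saturated by the Townes profile of any
width~\cite{Weinstein}.
Hence Eq.~(\ref{square}) is positive for $N\leq N_{\rm T}\equiv d_1\nu_{\rm T}/G$.
Its infimum is then zero and is not attained.
For $N>N_{\rm T}$, we take a Townes profile of large width $L$ for $\Psi_1$ and
choose $n_2$ to cancel the last term.
The kinetic energy of component 2 is $O(L^{-4})$ and the other terms sum to a
negative multiple of $L^{-2}$, so that $e(N)<g_{12}nN$.

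The energy does not increase if we replace $\Psi_j$ by $|\Psi_j|$, truncate
$\Psi_2$ at $\sqrt n$, and rearrange $\Psi_1$ and $\sqrt n-\Psi_2$ into
decreasing radial functions~\cite{Lieb}.
Along such a minimizing sequence, these two functions are bounded in $H^1$ and
are uniformly $O(1/r)$.
The only negative term of $E-g_{12}nN$ in its original form,
$-g_{12}\int n_1(n-n_2)$, therefore converges along a subsequence.
The weak limit has a line density $N'\leq N$ and satisfies
$E-g_{12}nN'\leq e(N)-g_{12}nN<0$.
A dilation to line density $N$ leaves $T$ unchanged and multiplies the negative
potential part by $N/N'$, which contradicts the definition of $e(N)$ unless
$N'=N$.
Thus a cylinder exists for every $N>N_{\rm T}$.

A cylinder is positive by the strong maximum principle and obeys
\begin{equation} \label{stat}
d_j\nabla^2\Psi_j=\frac12\frac{\partial W_\mu}{\partial\Psi_j},
\end{equation}
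where $\mu=\mu_1$ is the chemical potential of component 1.
Stationarity under dilation~\cite{Derrick} gives $\int W_\mu=0$, or
\begin{equation} \label{virial}
T=e-\mu N .
\end{equation}
The dilated state also gives $e(N')\leq e(N)+\mu(N'-N)$ for any $N'$.
Hence $e$ is concave, and $\mu=de/dN$ almost everywhere.

The bulk phases coexist at $\mu_*=g_{11}n_*$, where $n_*=n\sqrt{g_{22}/g_{11}}$.
In fact,
\begin{align}
W_{\mu_*}={}&\tfrac12\left[\sqrt{g_{11}}\,n_1+\sqrt{g_{22}}(n_2-n)\right]^2
\nonumber\\
&+(g_{12}-\sqrt{g_{11}g_{22}})n_1n_2
\end{align}
is nonnegative and has two nondegenerate zeros for $\Psi_j\geq0$, namely,
$\Psi^{\rm in}=(\sqrt{n_*},0)$ and $\Psi^{\rm out}=(0,\sqrt n)$.
It follows from $\int W_\mu=0$ and Eq.~(\ref{virial}) that $\mu_*<\mu<g_{12}n$.
The profile therefore approaches $\Psi^{\rm out}$ exponentially.

Multiplying Eq.~(\ref{stat}) by $2\Psi_j'$ and summing over $j$, we find
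$w'+2w/r=dW_\mu/dr$.
Integration over $r$ gives
\begin{equation} \label{Lap}
\int\frac w{r^2}=\pi\Delta p,\qquad \Delta p\equiv-W_\mu|_{r=0}>0 ,
\end{equation}
where $\Delta p$ plays the role of the Laplace pressure.
Multiplying Eq.~(\ref{stat}) by $\Psi_j$ instead, summing, and integrating over
the plane, we obtain $g_{22}n\int(n-n_2)=e$.
We now define $\bar n_1=\mu/g_{11}$, $\bar n_2=n$, and
\begin{equation} \label{radii}
R_s^2=\frac T{\pi\Delta p},\qquad R_1^2=\frac N{\pi\bar n_1},\qquad
R_2^2=\frac e{2\pi p}.
\end{equation}
The first is the radius of the surface of tension, since $T$ is the excess grand
potential per unit length.
The other two are the equimolar radii of the two components.

\subsection{Thick cylinder}
\label{s:thick}

We next take $N\to\infty$ at fixed $m_j$, $g_{jj'}$, and $n$.
The positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only
on these fixed parameters.
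We define $R_0=(N/\pi n_*)^{1/2}$ and
\begin{equation}
\mathcal E=e-\mu_*N=T+\int W_{\mu_*}=T+(\mu-\mu_*)N .
\end{equation}
The tension $\alpha$ is the infimum of $\int(w+W_{\mu_*})ds$ over planar walls
$\Phi(s)$ that connect $\Psi^{\rm in}$ to $\Psi^{\rm out}$.
Placing a nearly optimal wall on a circle gives
$\mathcal E\leq2\pi\alpha R_0[1+o(1)]$, and hence $\mu-\mu_*\leq C/R_0$.
Equation (\ref{stat}) at the maximum of $\Psi_1$ gives $n_1\leq\bar n_1$.

Let $R$ be a radius at which $n_1=n_*/2$, and let $s=r-R$.
Such a radius exists, since otherwise $\int W_{\mu_*}\geq cN$.
We have $W_{\mu_*}\geq c|\Psi-\Psi^{\rm in}|^2$ for $s<0$ and
$W_{\mu_*}\geq c|\Psi-\Psi^{\rm out}|^2$ for $s>0$.
The bound $\int W_{\mu_*}\leq CR_0$ and the Schwarz inequality then give
$R/R_0\to1$.

We set $\bar\Psi=(\sqrt{\bar n_1},0)$ for $s<0$ and $\bar\Psi=\Psi^{\rm out}$ for
$s>0$.
Both values are nondegenerate local minima of $W_\mu$.
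By monotonicity, a fixed deviation of $\Psi$ from $\bar\Psi$ at a distance $|s|$
persists up to $s=0$ and costs an energy of at least $cR|s|$.
The deviation is thus as small as we wish for $|s|>s_0$, with $s_0$ independent
of $N$.
In that region, $Y=\sum_jd_j(\Psi_j-\bar\Psi_j)^2$ satisfies $\nabla^2Y\geq cY$.
Comparing $Y$ with $I_0(\sqrt c\,r)$ inside and $K_0(\sqrt c\,r)$ outside, and
using Eq.~(\ref{stat}) for the derivatives, we obtain
\begin{equation} \label{decay}
|\Psi-\bar\Psi|+|\Psi'|+|\Psi''|\leq Ce^{-c|s|}.
\end{equation}
In particular, $|\Psi'|\leq Cre^{-cR}$ for $r\leq1$.

Along a subsequence, $\Psi(R+s)$ converges to a monotone planar solution
$\Phi(s)$.
Comparison with the upper bound on $\mathcal E$ shows that $\Phi$ is a minimizing
wall.
This limit is unique.
Indeed, from two minimizing walls with the same $\Phi_1(0)$, we can form one wall
from the larger $\Phi_1$ and the smaller $\Phi_2$, and another from the remaining
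values.
Their total energy does not increase because $g_{12}>0$, so both are minimizers.
They are ordered and touch at $s=0$, and hence coincide by the strong maximum
principle.

Using Eq.~(\ref{decay}) and the planar first integral $w=W_{\mu_*}$, we find
\begin{equation} \label{limits}
\frac{\mathcal E}{2\pi R_0}\to\alpha,\quad \frac T{\pi R_0}\to\alpha,\quad
\Delta p=\frac{\mu^2-\mu_*^2}{2g_{11}}+O(e^{-cR}).
\end{equation}
The radius $R_s$ satisfies $R_s^{-2}=\int r^{-2}w/\int w$.
The measures $d\nu_j=|n_j'|dr/\bar n_j$ have total weight $1+O(e^{-cR})$ and
satisfy $\int r^2d\nu_j=R_j^2$.
Therefore, $R_s-R$ and $R_j-R$ have finite limits, and
\begin{equation} \label{moments}
\int(r-R_j)d\nu_j=O(R^{-1}),\quad \int(r-R_j)^2d\nu_j=O(1).
\end{equation}
The limit of $R_1-R_s$ is the Tolman length~\cite{Tolman,Fisher},
\begin{equation} \label{Tolman}
\delta=-\frac1{n_*}\int s\,(\Phi_1^2)'ds-\frac2\alpha\int s\sum_jd_j\Phi_j'^2ds .
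\end{equation}

\section{Stability analysis}
\label{s:bogo}

\subsection{Bogoliubov analysis for an arbitrary radius}

We substitute $\psi_j=(\Psi_j+a_j+ib_j)e^{-i\mu_jt}$ into Eq.~(\ref{GP}) and
consider normal modes proportional to $e^{ikz+\lambda t}$ with $k>0$.
The Bogoliubov equations take the form
\begin{equation} \label{BdG}
\lambda a=B_kb,\qquad \lambda b=-A_ka ,
\end{equation}
where $A_k=A+k^2D$, $B_k=B+k^2D$, $D={\rm diag}(d_1,d_2)$, and
\begin{subequations}
\begin{align}
A_{jl}&=-d_j\nabla^2\delta_{jl}
+\frac12\frac{\partial^2W_\mu}{\partial\Psi_j\partial\Psi_l},\\
(Bb)_j&=-\frac{d_j}{\Psi_j}\nabla\cdot\left(n_j\nabla\frac{b_j}{\Psi_j}\right).
\end{align}
\end{subequations}
We write $\langle a,b\rangle=\sum_j\int a_j^*b_j$, $\|a\|^2=\langle a,a\rangle$,
and $\|a\|_1^2=\|a\|^2+\|\nabla a\|^2$.
The operator $B$ is nonnegative, and its only square-integrable zero mode is
$(\Psi_1,0)$.
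Thus $M=B_k^{-1}$ is positive, with $\|M\|\leq C/k^2$, and Eq.~(\ref{BdG})
becomes
\begin{equation} \label{pencil}
(A_k+\lambda^2M)a=0 .
\end{equation}
Since $\lambda^2=-\langle a,A_ka\rangle/\langle a,Ma\rangle$ is real, a growing
mode has a real rate $\lambda=\gamma>0$.

The cylinder minimizes $E$ at fixed $N$, and therefore
\begin{equation} \label{hyper}
\langle a,Aa\rangle\geq0\quad{\rm if}\quad\langle\Psi_1,a_1\rangle=0 .
\end{equation}
This condition covers all modes with nonzero angular momentum, which are hence
stable.
We restrict ourselves to real functions of $r$ from now on.

We introduce the radial displacement $f=-\Psi'$, which belongs to $H^1$.
Differentiation of Eq.~(\ref{stat}) and use of Eq.~(\ref{Lap}) give
\begin{equation} \label{Af}
Af=-\frac{Df}{r^2},\quad \langle f,Df\rangle=T,\quad
\langle f,Af\rangle=-\pi\Delta p .
\end{equation}
We define the critical wave number by
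\begin{equation}
k_c^2=\sup_a\frac{-\langle a,Aa\rangle}{\langle a,Da\rangle}.
\end{equation}
The choice $a=f$ gives $k_c^2\geq R_s^{-2}$.
Equality would require $Af=-k_c^2Df$, which contradicts Eq.~(\ref{Af}).
We thus obtain
\begin{equation} \label{Plat}
k_cR_s>1 .
\end{equation}

By Eq.~(\ref{hyper}), the operator $A_k+\gamma^2M$ is bounded below by
$k^2\min_jd_j$ on a subspace of codimension one.
Its spectrum below this value is therefore at most one simple eigenvalue.
In particular, $A_{k_c}\geq0$ has a simple zero mode $u$, and there is no
instability for $k\geq k_c$.
For $k<k_c$, the lowest eigenvalue is negative at $\gamma=0$ and increases
continuously and strictly with $\gamma$ as long as it is nonpositive.
It changes sign, since $A_k+\gamma^2M\geq B_k+\gamma^2B_k^{-1}-C\geq2\gamma-C$.
Consequently, there is exactly one growing mode for each $0<k<k_c$, and
\begin{equation} \label{var}
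\gamma^2=\max_a\frac{-\langle a,A_ka\rangle}{\langle a,Ma\rangle}.
\end{equation}

Substituting $A_k=A_{k_c}-(k_c^2-k^2)D$ into Eq.~(\ref{var}), we find
\begin{subequations} \label{shape}
\begin{gather}
\gamma^2=k^2(k_c^2-k^2)S(k),\\
S(k)=\max_a\frac{\langle a,Da\rangle-\langle a,A_{k_c}a\rangle/(k_c^2-k^2)}
{\langle a,k^2Ma\rangle}.
\end{gather}
\end{subequations}
The numerator is nonincreasing in $k$ because $A_{k_c}\geq0$.
The denominator is nondecreasing because $k^2/(\beta+d_jk^2)$ is nondecreasing
for every spectral value $\beta\geq0$ of $B$.
Hence $S$ is nonincreasing, and the choice $a=u$ shows that it remains bounded
away from zero as $k\to k_c$.
Since $k^2(k_c^2-k^2)$ decreases for $k>k_c/\sqrt2$, the most unstable wave
number satisfies
\begin{equation} \label{kmax}
k_{\rm max}\leq k_c/\sqrt2\simeq0.707k_c .
\end{equation}
Rayleigh's value for $\rho_2=0$ is $0.697k_c$.
It is approached by thick cylinders with $\rho_2\ll\rho_1$, as shown below, so
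the constant in Eq.~(\ref{kmax}) is within $1.5\%$ of the best possible one.

The value of $S$ at $k\to0$ is fixed by the equation of state.
In this limit, $\langle a,k^2Ma\rangle$ decreases to
$\langle\Psi_1,a_1\rangle^2/(d_1N)$.
Suppose that the cylinder belongs to a family that is differentiable in $N$ in
the $H^1$ norm.
Then $a^0=2\partial\Psi/\partial N$ satisfies $Aa^0=2(d\mu/dN)(\Psi_1,0)$ and
$\langle\Psi_1,a_1^0\rangle=1$.
By Eq.~(\ref{hyper}), $a^0$ minimizes $\langle a,Aa\rangle$ under this
normalization, and the minimum is $2d\mu/dN$.
Taking the monotone limit in Eq.~(\ref{var}), we obtain
\begin{equation} \label{bound}
\gamma^2\leq-\frac N{m_1}\frac{d\mu}{dN}\,k^2\left(1-\frac{k^2}{k_c^2}\right),
\end{equation}
and the ratio of the two sides tends to unity as $k\to0$.
Equations (\ref{Plat})--(\ref{bound}) involve no approximation and apply even
just above $N_{\rm T}$.

\subsection{Critical wave number of a thick cylinder}

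For large $R$, the displacement $f$ is separated from all other deformations by a
gap:
\begin{equation} \label{gap}
\langle a,Aa\rangle\geq c\|a\|_1^2\quad{\rm if}\quad\langle Df,a\rangle=0 .
\end{equation}
To show this, suppose that there is a sequence of such functions with
$R\to\infty$, $\|a\|_1=1$, and $\langle a,Aa\rangle\leq o(1)$.
The potential matrix in $A$ is bounded, and it is uniformly positive for
$|s|>s_0$.
A finite fraction of $\|a\|_1^2$ must therefore come from $|a|^2$ in the layer
$|s|<s_0$.
Hence $\sqrt R\,a(R+s)$ has a nonzero weak limit, which is orthogonal to $D\Phi'$
and has nonpositive energy with respect to the planar version of $A$.
However, the planar operator is nonnegative and its kernel is spanned by
$\Phi'$~\cite{Alama}.
This follows from the Perron--Frobenius theorem, because reversing the sign of
one component makes the off-diagonal potential negative and gives both components
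of the zero mode $\Phi'$ the same sign.
This contradiction proves Eq.~(\ref{gap}).

By Eq.~(\ref{gap}), we can normalize the critical mode as $u=f+v$ with
$\langle Df,v\rangle=0$.
We define $q=(r^{-2}-R_s^{-2})Df$, for which $\langle f,q\rangle=0$.
For $r>R/2$, we have $|q|\leq CR^{-3}e^{-c|s|}$.
For $r<R/2$, we have $|q|\leq Ce^{-cR}/r$, and the singularity $1/r$ is
integrable against $H^1$ functions.
Thus $|\langle a,q\rangle|\leq CR^{-5/2}\|a\|_1$.
The equation $A_{k_c}u=0$ reads
\begin{equation}
A_{k_c}v=q-(k_c^2-R_s^{-2})Df .
\end{equation}
Its inner product with $v$ gives
\begin{equation} \label{v}
\|v\|_1\leq CR^{-5/2},
\end{equation}
and its inner product with $f$ gives
$(k_c^2-R_s^{-2})T=\langle v,q\rangle=O(R^{-5})$.
We therefore obtain
\begin{equation} \label{kc}
k_cR_s=1+O(R^{-4}).
\end{equation}
Plateau's criterion thus has no corrections of first, second, or third order when
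it is referred to the surface of tension.
Since $\|f\|_1$ is of order $R^{1/2}$, Eq.~(\ref{v}) also shows that
Eq.~(\ref{gap}) remains valid with $f$ replaced by $u$.

\subsection{Growth rate of a thick cylinder}

All estimates in this subsection are uniform in $0<k<k_c$, where $k_c\leq2/R$.
We write the growing mode as $a=u+y$ with $\langle Du,y\rangle=0$.
The inner product of Eq.~(\ref{pencil}) with $a$ gives
\begin{equation}
\langle y,A_ky\rangle+\gamma^2\langle a,Ma\rangle=Z
\equiv(k_c^2-k^2)\langle u,Du\rangle .
\end{equation}
From Eqs.~(\ref{v}) and (\ref{kc}), we have
\begin{equation} \label{Z}
Z=\pi\Delta p\,(1-k^2/k_c^2)[1+O(R^{-4})]\leq C/R ,
\end{equation}
and hence $\|y\|\leq CR^{-1/2}$.
Since $\langle\Psi_1,f_1\rangle\geq cR$ and $\|\Psi_1\|\leq CR$, it follows that
$\langle a,Ma\rangle\geq\langle\Psi_1,a_1\rangle^2/(d_1k^2N)\geq c/k^2$.
We thus obtain the preliminary bounds
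\begin{equation} \label{prior}
\gamma^2\leq Ck^2/R,\qquad \|\gamma^2M\|\leq C/R .
\end{equation}

The minimum of $\langle u+y,(A_k+\gamma^2M)(u+y)\rangle$ with respect to $y$ is
zero.
This condition is the exact equation
\begin{subequations} \label{Schur}
\begin{gather}
Z=\gamma^2\langle u,Mu\rangle-\gamma^4X,\\
X=\max_{\langle Du,y\rangle=0}\left[2\langle y,Mu\rangle
-\langle y,(A_k+\gamma^2M)y\rangle\right].
\end{gather}
\end{subequations}
The quantity $\langle u,Mu\rangle$ represents the inertia of the flow, and $X$
represents its compression.

We first evaluate the inertia.
We approximate $Mf$ by $b^0_j=\Psi_j\theta_j$, where
\begin{equation} \label{theta}
\theta_1=\frac{m_1I_0(kr)}{kI_1(kR_1)},\qquad
\theta_2=-\frac{m_2K_0(kr)}{kK_1(kR_2)}.
\end{equation}
To remove the singularity on the axis, we modify $\theta_2$ for $r<R/2$ by
multiplying its derivative by a smooth function of $r/R$ that vanishes for
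$r<R/4$.
These functions satisfy $\theta_j'(R_j)=m_j$ and $\|b^0\|\leq C/k^2$.
For $r\leq2R$, they obey
\begin{equation} \label{thetab}
|\theta_j|\leq\frac C{k^2R},\qquad
|\partial_r^l\theta_j|\leq CR^{1-l}\quad(l=1,2,3).
\end{equation}
For larger $r$, the bounds hold with an additional factor $e^{3r/R}$, which is
harmless in view of Eq.~(\ref{decay}).

Since $\nabla^2\theta_j=k^2\theta_j$, the residual $h=f-B_kb^0$ is
\begin{equation}
h_j=f_j\left(1-\theta_j'/m_j\right),
\end{equation}
apart from a term $O(\Psi_2/R)$ in $h_2$ for $r<R/2$, which is exponentially
small.
In particular, $|h|\leq CR^{-1}e^{-c|s|}$.
We use the identity
\begin{equation} \label{ident}
\langle f,Mf\rangle=\langle f,b^0\rangle+\langle h,b^0\rangle
+\langle h,Mh\rangle .
\end{equation}
The first two terms are integrals with respect to $d\nu_j$, because
$2\Psi_j|f_j|dr=\bar n_jd\nu_j$.
Expanding their integrands to second order about $R_j$ and using
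Eqs.~(\ref{moments}) and (\ref{thetab}), we find
\begin{gather}
\langle f,b^0\rangle=\mathcal M+O(k^{-2}R^{-2}),\quad
\langle h,b^0\rangle=O(k^{-2}R^{-2}),\\
\mathcal M=\frac\pi k\left[m_1\bar n_1R_1P(kR_1)+m_2nR_2Q(kR_2)\right].
\end{gather}
We note that $c/k^2\leq\mathcal M\leq C/k^2$.

The last term in Eq.~(\ref{ident}) is small because the residual carries almost
no net density.
The same expansion gives $\langle\Psi_j,h_j\rangle=O(R^{-1})$.
We can therefore write $h_j=\tilde h_j+\kappa_jf_j$ with $\kappa_j=O(R^{-2})$ and
$\langle\Psi_j,\tilde h_j\rangle=0$, and define the flux
\begin{equation}
J_j(r)=\int_0^r\Psi_j\tilde h_j\,r'dr'=-\int_r^\infty\Psi_j\tilde h_j\,r'dr' .
\end{equation}
We use the first expression for $r<R$ and the second for $r>R$.
On the side occupied by component $j$, we have $\Psi_j\geq c$.
On the other side, $\Psi_j(r')\leq\Psi_j(r)$ throughout the range of integration.
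In both cases $|J_j|\leq C\Psi_je^{-c|s|}$, with an additional factor $r^2$ near
the axis.
For any $\vartheta(r)$, we have
$\langle\Psi_j\vartheta,\tilde h_j\rangle=-2\pi\int J_j\vartheta'dr$, while the
quadratic form of $B_k$ on $\Psi_j\vartheta$ is at least
$2\pi d_j\int n_j\vartheta'^2rdr$.
The Schwarz inequality then gives
\begin{equation}
\langle\tilde h,M\tilde h\rangle\leq\sum_j\frac{2\pi}{d_j}
\int_0^\infty\frac{J_j^2}{n_jr}dr\leq\frac CR .
\end{equation}
The terms $\kappa_jf_j$ contribute at most $CR^{-4}\|M\|\|f\|^2$.
Hence $\langle h,Mh\rangle\leq Ck^{-2}R^{-3}$ and
$\|Mh\|\leq Ck^{-2}R^{-3/2}$.
Using $Mu=b^0+Mh+Mv$ and Eq.~(\ref{v}), we obtain
\begin{subequations} \label{inertia}
\begin{gather}
\|Mu-b^0\|\leq Ck^{-2}R^{-3/2},\\
\langle u,Mu\rangle=\mathcal M\left[1+O(R^{-2})\right].
\end{gather}
\end{subequations}

We next evaluate $X$.
By Eqs.~(\ref{gap}), (\ref{prior}), and (\ref{inertia}), replacing $Mu$ by $b^0$
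and $A_k+\gamma^2M$ by $A$ changes $X$ by $O(k^{-4}R^{-1})$.
It remains to maximize $\mathcal Y(y)=2\langle y,b^0\rangle-\langle y,Ay\rangle$.
We take a smooth function $\chi(s)$ that is unity for $s<-1$ and zero for $s>1$,
and set
\begin{equation}
y_1^0=\frac{\chi\theta_1}{2g_{11}\sqrt{\bar n_1}},\qquad
y_2^0=\frac{(1-\chi)\theta_2}{2g_{22}\sqrt n}.
\end{equation}
In the bulk of component $j$, $A_{jj}$ reduces to
$-d_j\nabla^2+2g_{jj}\bar n_j$.
The residual $\eta=b^0-Ay^0$ therefore satisfies
\begin{equation}
|\eta|\leq\frac{Ce^{-c|s|}}{k^2R}+Ck^2|y^0| .
\end{equation}
It follows that $\|\eta\|^2$ and $\langle y^0,\eta\rangle$ are
$O(k^{-4}R^{-1})$.

Any admissible $y$ can be written as $y=y^0-\sigma u+\tilde y$, where
$\langle Du,\tilde y\rangle=0$ and
$\sigma=\langle Du,y^0\rangle/\langle u,Du\rangle=O(k^{-2}R^{-1})$.
Then
\begin{align}
\mathcal Y(y)={}&\langle y^0,b^0\rangle+\langle y^0,\eta\rangle
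-2\sigma\langle u,\eta\rangle+\sigma^2k_c^2\langle u,Du\rangle\nonumber\\
&+2\langle\tilde y,\eta\rangle-\langle\tilde y,A\tilde y\rangle .
\end{align}
The maximum of the second line lies between 0 and $C\|\eta\|^2$, and the last
three terms in the first line are $O(k^{-4}R^{-1})$.
To the same accuracy, we thus have
\begin{align} \label{X}
X&=\frac1{2g_{11}}\int_{r<R}\theta_1^2+\frac1{2g_{22}}\int_{r>R}\theta_2^2
\nonumber\\
&=\frac{\pi R_s^2}{4pk^2}\left[\rho_1^2(P^2-1)+\rho_2^2(1-Q^2)\right],
\end{align}
where $\rho_1=m_1n_*$, $\rho_2=m_2n$, and the argument of $P$ and $Q$ is $kR_s$.

Equations (\ref{prior}) and (\ref{X}) show that
$\gamma^2X/\mathcal M=O(R^{-1})$.
One iteration of Eq.~(\ref{Schur}) therefore gives
$\gamma^2=(Z/\mathcal M)[1+ZX/\mathcal M^2+O(R^{-2})]$.
We arrive at the dispersion relation
\begin{widetext}
\begin{equation} \label{main}
\gamma^2=\frac{\Delta p\;k\,(1-k^2/k_c^2)}
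{m_1\bar n_1R_1P(kR_1)+m_2nR_2Q(kR_2)}
\left[1+\frac{\Delta p}{4p}H(kR_s)+O(R^{-2})\right]
\qquad(0<k<k_c),
\end{equation}
where $k_c$ is given by Eq.~(\ref{kc}) and
\begin{equation}
H(x)=(1-x^2)\,\frac{\rho_1^2[P(x)^2-1]+\rho_2^2[1-Q(x)^2]}
{[\rho_1P(x)+\rho_2Q(x)]^2}.
\end{equation}
\end{widetext}
The relative error is uniform up to both ends of the band.
The threshold is set by the surface of tension, whereas each component moves as
if it were bounded by its own equimolar surface.
The term containing $H$ has the form expected for a compressible
jet~\cite{Miyamoto} and enhances the growth.
By Eqs.~(\ref{virial}), (\ref{radii}), and (\ref{limits}), all the coefficients
follow from the static quantities $N$, $e$, and $\mu$, and no fitting parameter
is needed.

\section{Correction to the Rayleigh formula}
\label{s:corr}

To compare Eq.~(\ref{main}) with Eq.~(\ref{Ray}), we express it in terms of $R_0$
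and the properties of the flat interface.
We introduce
\begin{equation}
\ell=\frac\alpha{g_{22}n^2},\qquad \epsilon=\frac\ell{R_0}.
\end{equation}
Equations (\ref{radii}) and (\ref{limits}) give
$\mu/\mu_*=\bar n_1/n_*=1+\epsilon+o(\epsilon)$ and, up to $o(1)$,
\begin{equation} \label{shifts}
R_1=R_0-\frac\ell2,\quad R_2=R_0+\ell,\quad R_s=R_0-\frac\ell2-\delta .
\end{equation}
The equimolar surfaces are thus separated by $3\ell/2$ for all masses and
interactions.

We also need $\Delta p$ to first order.
Up to exponentially small terms,
$(\mu-\mu_*)N=2\pi R_1^2\Delta p\,\mu/(\mu+\mu_*)$.
Combining this with $T=\pi R_s^2\Delta p$, we find
\begin{equation} \label{ratio}
\frac{\mathcal E}{(\mu-\mu_*)N}=2-\frac{2\delta+\ell/2+o(1)}{R_0}.
\end{equation}
The function $\mathcal E(N)$ is concave, with derivative $\mu-\mu_*$ almost
everywhere, so that
$d\ln\mathcal E/d\ln R_0=1+[\delta+\ell/4+o(1)]/R_0$.
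Integration from $R_0=\infty$ using Eq.~(\ref{limits}) gives
$\mathcal E=2\pi\alpha[R_0-\delta-\ell/4+o(1)]$.
Substituting this into Eq.~(\ref{ratio}), we obtain
$(\mu-\mu_*)N=\pi\alpha R_0[1+o(\epsilon)]$ and
\begin{equation} \label{dp}
\Delta p=\frac\alpha{R_0}\left[1+\frac\epsilon2+o(\epsilon)\right].
\end{equation}

We insert Eqs.~(\ref{shifts}) and (\ref{dp}) into Eq.~(\ref{main}) and use
$(xP)'=2P-x(P^2-1)$ and $(xQ)'=2Q-x(1-Q^2)$.
With $x=kR_0$, the result is
\begin{subequations} \label{final}
\begin{gather}
\gamma^2=\frac\alpha{R_0^3}\frac{x(1-k^2/k_c^2)}{\rho_1P+\rho_2Q}
\left[1+\epsilon F(x)+o(\epsilon)\right],\\
k_cR_0=1+\frac{\delta+\ell/2}{R_0}+o(\epsilon),\\
F=\frac{1+H}2-\frac{\rho_1x(P^2-1)+2\rho_2[2Q-x(1-Q^2)]}
{2(\rho_1P+\rho_2Q)} .
\end{gather}
\end{subequations}
Its leading order is Eq.~(\ref{Ray}), and the structure of the wall enters the
first correction only through $\alpha$ and $\delta$.
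As a check, $F\to0$ for $x\to0$, which gives
$\gamma^2/k^2\to\alpha/(2\rho_1R_0)$ with no first-order term.
This agrees with the coefficient in Eq.~(\ref{bound}) evaluated for
$\mu-\mu_*=\alpha/(n_*R_0)$.

The Tolman length can be eliminated when the two healing lengths are equal, i.e.,
$m_1\sqrt{g_{11}}=m_2\sqrt{g_{22}}$.
The planar energy is then invariant under a reflection combined with the exchange
of $\Phi_1/\sqrt{n_*}$ and $\Phi_2/\sqrt n$.
The wall has this symmetry by uniqueness, so the surface of tension lies midway
between the equimolar surfaces and $\delta=-3\ell/4$.
We therefore have
\begin{equation} \label{kcsym}
k_cR_0=1-\frac\epsilon4+o(\epsilon)
\end{equation}
for any immiscible value of $g_{12}$.

For the system of Ref.~\cite{SSS}, with $m_1=m_2=m$ and $g_{11}=g_{22}=g$,
Eq.~(\ref{Ray}) is largest at $x\simeq0.677$.
At this point $P\simeq3.12$, $Q\simeq0.622$, and $F\simeq-0.33$.
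The shift of $k_c$ adds $-x^2/[2(1-x^2)]\simeq-0.42$ to $F$, and hence
\begin{equation} \label{gmax}
\gamma_{\rm max}\simeq\gamma_{\rm max}^{(0)}\,(1-0.38\,\epsilon)
\end{equation}
to first order, where $\gamma_{\rm max}^{(0)}$ is the maximum of
Eq.~(\ref{Ray}).
The geometrical effects outweigh the compressibility, and the net correction
slows the growth.

The small parameter in Eq.~(\ref{final}) is set by $\ell$ and $\delta$, which can
be much shorter than the interface thickness.
For weak segregation, the known tension~\cite{Barankov,Schae} gives
$\ell\simeq\xi[(g_{12}/g-1)/2]^{1/2}$ with $\xi=(mgn)^{-1/2}$, whereas the
thickness is of order $\xi[2(g_{12}/g-1)]^{-1/2}$.
For the thinner cylinder in Ref.~\cite{SSS}, $g_{12}/g=1.1$ and $R_0=11\xi$, so
that the thickness is about $0.2R_0$ but $\epsilon\simeq0.02$.
The correction in Eq.~(\ref{gmax}) is then only $-0.8\%$.
This explains why no deviation proportional to the interface thickness was found
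there.
The second-order terms, which we have bounded but not evaluated, may be
comparable to the first-order term for these parameters.

\section{Conclusions}
\label{s:conc}

We have analyzed the capillary instability of a two-component BEC without the
sharp-interface and incompressible approximations.
In Sec.~\ref{s:ideal}, we constructed the ground-state cylinders and derived the
identities that determine their three characteristic radii.
In Sec.~\ref{s:bogo}, we proved that every such cylinder has a single band of
varicose instability, which obeys the bounds (\ref{Plat}) and (\ref{kmax}) at any
interface thickness.
For thick cylinders, we obtained the threshold with a fourth-order error
[Eq.~(\ref{kc})] and the growth rate with a second-order error
[Eq.~(\ref{main})].
In Sec.~\ref{s:corr}, we reduced the latter to an explicit correction to the
Rayleigh formula, which depends only on the tension and the Tolman length of the
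flat interface.

These results concern the linear stage of the instability in an untrapped
mean-field system, and the constants in the error terms depend on the masses and
interactions.
The effect of a trap on the corrections and the nonlinear breakup into droplets
are left for future work.

\end{document}
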